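\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Inv}{Inv}

\title{Second higher Bruhat orders for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Billey, Chau, and Liu proved Elias's conjecture that directing the braid relations of the affine symmetric group turns the commutation classes of any element into a poset with a least and a greatest element. We determine all Coxeter systems, and all directions of their braid relations, for which this holds. The criterion involves only three generators at a time, and its proof gives a short new proof of Elias's conjecture. We then allow the directions to depend on the element. Among irreducible finite and affine Coxeter groups, every element has a second higher Bruhat order exactly when the group has type $A_n$, has type $\wt A_n$, or has at most three generators. In types $B_n$ and $D_n$, only an exponentially small proportion of the elements have one.
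\end{abstract}

\section{Introduction}\label{sec:intro}

Manin and Schechtman \cite{MS} introduced the higher Bruhat orders as a tower of posets whose first member is the weak order on $\mathfrak S_n$; see also Ziegler \cite{Z}. The second member is a ranked poset on the commutation classes of the longest permutation, and its covers are the braid moves $s_is_{i+1}s_i\to s_{i+1}s_is_{i+1}$. This direction of the braid moves underlies Elias's work on Soergel bimodules \cite{E16} and his diamond lemma for Hecke-type algebras \cite{E22}.

Two kinds of extension have been studied. One replaces the longest permutation by an arbitrary element $w$. Hothem \cite{H} did this for $\mathfrak S_n$ (see also Zhu \cite{Zhu}), and Billey, Chau, and Liu \cite{BCL1,BCL2} did it for the affine symmetric group, proving a conjecture of Elias. The other keeps the longest element and changes the group \cite{SAV,W,DKK,GW}, with most attention given to type $B$. Together they lead to the following question.

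\begin{problem}\label{prob:main}
For which Coxeter groups does every interval $[\id,w]$ in the weak order have a second higher Bruhat order?
\end{problem}

We first read Problem~\ref{prob:main} in the way Elias's conjecture is stated. Let $(W,S)$ be a Coxeter system. A pair $\{s,t\}\subseteq S$ with $3\le m(s,t)<\infty$ is a \emph{braid edge}, and it is \emph{odd} or \emph{even} according to $m(s,t)$. An \emph{orientation} assigns an arrow to each braid edge, where $s\to t$ directs the relation as $sts\cdots\to tst\cdots$. This directs the graph $\cG(w)$ whose vertices are the commutation classes of reduced words for $w$ and whose edges are the braid moves. Consider the following two conditions.

\begin{enumerate}[label=(O\arabic*)]
\item Two braid edges with a common endpoint $s$ have the same parity. If they are odd, one enters $s$ and the other leaves $s$. If they are even, both enter $s$ or both leave $s$.
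\item If $\{s,t\}$ is an odd edge and a third generator $u$ commutes with $s$ but not with $t$, then $m(s,t)=m(t,u)=3$.
\end{enumerate}

\begin{theorem}\label{thm:oriented}
For any Coxeter system $(W,S)$ with $S$ finite and any orientation, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $w\in W$, the graph $\cG(w)$ is acyclic and has exactly one source and exactly one sink.
\item Statement (a) holds in every standard parabolic subgroup with at most three generators.
\item The orientation satisfies (O1) and (O2).
\end{enumerate}
When these hold, each $\cG(w)$ is the Hasse diagram of a ranked poset, and its diameter is the rank of that poset.
\end{theorem}

Elias's conjecture is the case of a directed cycle. Theorem~\ref{thm:oriented} also applies to every Coxeter group whose braid edges are all even and form a bipartite graph. Corollary~\ref{cor:list} lists all the systems that occur.

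The known orders in type $B$ do not come from an orientation. They instead choose a lexicographic order on each rank two subsystem, or \emph{packet}. This gives a second and much more permissive reading of Problem~\ref{prob:main}. We call $w$ \emph{bounded} if some choice of this kind, which may depend on $w$, gives $\cG(w)$ exactly one source and exactly one sink (Definition~\ref{def:bounded}). For finite and affine groups, this freedom helps only in rank three.

\begin{theorem}\label{thm:bounded}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Let $(W,S)$ be irreducible and finite or affine. Every element of $W$ is bounded if and only if $W$ has type $A_n$, $W$ has type $\wt A_n$, or $|S|\le 3$.
\item Any Coxeter system with a standard parabolic subgroup of type $B_4$, $D_4$, $F_4$, $H_4$, $\wt B_3$, or $\wt C_3$ has an element that is not bounded.
\item In type $B_n$ or $D_n$, the proportion of elements that are bounded is at most $2(383/384)^{\lfloor n/4\rfloor}$.
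\end{enumerate}
\end{theorem}

In particular, the type $B$ orders of \cite{SAV,W} have no extension to all intervals $[\id,w]$ when $n\ge4$, however the packets are ordered.

Our arguments have several precedents. Resolving overlapping relations, with $s_1s_2s_1s_3s_2s_1$ as the essential overlap, is the method of \cite{E22} in type $A$. We carry it out on Stembridge's heaps \cite{S}, and we obtain acyclicity from a theorem of Deodhar \cite{D}. Recording a commutation class by its orders on rank two subsystems goes back to \cite{MS}, and in the simply laced case to Green and Losonczy \cite{GL}. The geometric view of braid moves in Section~\ref{sec:bounded} follows Reiner and Roichman \cite{RR}. We claim no novelty for the individual small examples in types $B_3$, $H_3$, and $D_4$; the rank three graphs already appear in Soergel calculus \cite{EW}.

Section~\ref{sec:prelims} collects background and defines bounded elements. We prove Theorem~\ref{thm:oriented} in Section~\ref{sec:oriented} and Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}. All of our results concern the second higher Bruhat order. We do not treat the higher members of the tower, and the second reading of Problem~\ref{prob:main} remains open for general indefinite groups (Problem~\ref{prob:open}).

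\section{Preliminaries}\label{sec:prelims}

We refer to \cite{BB} for general facts on Coxeter groups. Throughout, $S$ is finite, $\Phi^+$ is the set of positive roots, and $\alpha_s$ is the simple root of $s$. For $J\subseteq S$ generating a finite group, $w_0(J)$ is the longest element of that group.

Each braid edge $\{s,t\}$ has two \emph{braid words}, the alternating words in $s,t$ of length $m(s,t)$. If $a$ is one of them, $\bar a$ is the other. A \emph{braid move} replaces a factor $a$ by $\bar a$. A \emph{commutation} replaces $st$ by $ts$ when $m(s,t)=2$, and we write $\sim$ for commutation equivalence. By the theorems of Matsumoto and Tits, these moves connect all reduced words for an element, and a word is reduced exactly when they never produce two equal adjacent letters.

The \emph{heap} of a word is the poset on its positions generated by $i<j$ whenever $i$ precedes $j$ and their letters are equal or do not commute. Its linear extensions give the words of the commutation class, and a subset is consecutive in some linear extension exactly when it is convex \cite{S}. A \emph{braid factor} is a convex chain whose letters spell a braid word. The edges of $\cG(w)$ at a class come from the braid factors of its heap. Given an orientation, a braid factor is \emph{outgoing} if its first letter is the tail of the corresponding arrow.

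A reduced word $s_1\cdots s_\ell$ for $w$ lists the inversion set $\Inv(w)\subseteq\Phi^+$ in the \emph{reflection order} $\beta_j=s_1\cdots s_{j-1}(\alpha_{s_j})$. A \emph{packet} is a subset of $\Phi^+$ of the form $x(\Phi^+_{s,t})$, where $x\in W$ and $\Phi^+_{s,t}$ is the set of positive roots of the subgroup generated by a braid edge $\{s,t\}$. It consists of all positive roots in a plane, and it has two \emph{angular orders}, beginning with $x(\alpha_s)$ and $x(\alpha_t)$ respectively. The \emph{packets of $w$} are those contained in $\Inv(w)$.

A reflection order restricts to an angular order on each packet of $w$. Commutations preserve all of these restrictions, and a braid move reverses exactly one. A packet of $w$ is \emph{free} if both of its angular orders occur among the reflection orders for $w$.

\begin{definition}\label{def:bounded}
Choose one angular order on each packet of $w$ and call it \emph{lex}; call the other \emph{antilex}. Direct each edge of $\cG(w)$ so that its packet changes from lex to antilex. The result is acyclic. If it has exactly one source and exactly one sink, we call the poset $\B_w$ that it generates a \emph{second higher Bruhat order} for $w$. The element $w$ is \emph{bounded} if some choice gives such an order.
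\end{definition}

\begin{lemma}\label{lem:ranked}
Let $\B_w$ be a second higher Bruhat order, and let $N$ be the number of free packets of $w$. The source and the sink order every free packet oppositely. Furthermore, $\B_w$ is ranked of rank $N$, and its Hasse diagram $\cG(w)$ has diameter $N$.
\end{lemma}

\begin{proof}
Every class lies on a directed path from the source to the sink, and no packet returns to lex along such a path. A free packet is lex in some class, so it is lex at the source. Likewise it is antilex at the sink. The number of antilex free packets is therefore a rank function, and the source and sink are at distance $N$. Any two classes are joined by one walk through the source and another through the sink, with lengths adding to $2N$.
\end{proof}

\begin{example}\label{ex:D4}
In type $D_4$, let $s$ be the central generator and let $t,u,v$ be the others. The heap of $w=tuvstuv$ has the three braid factors $tst$, $usu$, and $vsv$. Applying any one of these moves destroys the other two, so $\cG(w)$ is a star with three leaves. This element is not bounded.
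\end{example}

\section{Higher Bruhat orders from oriented Coxeter diagrams}\label{sec:oriented}

In this section, $(W,S)$ is an arbitrary Coxeter system with a fixed orientation. We start by showing that the two conditions are necessary.

\begin{lemma}\label{lem:necessary}
Statement (b) of Theorem~\ref{thm:oriented} implies (O1) and (O2).
\end{lemma}

\begin{proof}
Let $\{s,t\}$ and $\{s,u\}$ be distinct braid edges. Let $a=a's$ be the braid word in $s,t$ that ends in $s$, and let $b=sb'$ be the braid word in $s,u$ that begins with $s$. Consider the words
\[
\bar a\,b',\qquad a'sb',\qquad a'\,\bar b .
\]
In each of them, successive occurrences of a letter are separated by a letter not commuting with it. Every $t$ precedes every $u$, so there is no braid factor in $t,u$. In the first word, both $t$ and $u$ lie between the last $s$ of $\bar a$ and the first $s$ of $b'$, so no braid factor contains these two positions. Hence $\bar a$ is its only braid factor. Similarly, $\bar b$ is the only braid factor of the third word, and the middle word has only $a$ and $b$.

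The three words are thus reduced, and their classes make up a graph $\cG(w)$ that is a path with two edges. By (b), exactly one of $a$ and $b$ is outgoing in the middle word. The factor $b$ is outgoing when $s\to u$. The factor $a$ is outgoing when $s\to t$ if $m(s,t)$ is odd, and when $t\to s$ if $m(s,t)$ is even. Applying this also with $t$ and $u$ exchanged gives (O1).

Now suppose that $s,t,u$ violate (O2). If $m(t,u)=3$, then $m(s,t)\ge5$, and we exchange $s$ with $u$. So we may assume that $m(s,t)$ is odd, $m(s,u)=2$, and $4\le m(t,u)\le\infty$. Let $a=a's=sa''$ be the braid word in $s,t$ that begins and ends with $s$, and consider
\[
\bar a\,u\,a'',\qquad a'su\,a''\sim a'us\,a'',\qquad a'u\,\bar a .
\]
Again no two equal letters can be made adjacent. There is no braid factor in $t,u$, since $u$ occurs only once and $m(t,u)\ge4$. No braid factor in $s,t$ contains both the last $t$ before $u$ and the first $t$ after $u$. So these three classes again make up a path $\cG(w)$. Both braid factors of the middle class spell $a$, so the path has two sources or two sinks. This contradicts (b).
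\end{proof}

For the rest of the section, assume (O1) and (O2). To obtain acyclicity, we use the following theorem of Deodhar \cite[Proposition 5.5]{D}; see also \cite{BH}. Suppose $g\in W$ maps the simple roots of $I\subseteq S$ onto those of $J\subseteq S$. Then $g$ is a composite of \emph{elementary} maps, each taking the simple roots of one subset of $S$ onto those of the next. An elementary map starting at $I$ has the form $w_0(L)\,w_0(L\setminus\{u\})$, where $u\notin I$ and $L$ is the component of $u$ in the Coxeter diagram of $I\cup\{u\}$, which is required to generate a finite group.

\begin{lemma}\label{lem:lex}
Each packet has an angular order, which we call lex, such that every outgoing braid move changes its packet from lex to antilex. In particular, $\cG(w)$ is acyclic for all $w$.
\end{lemma}

\begin{proof}
Write the packet as $x(\Phi^+_{s,t})$ with $s\to t$, and let lex be the order beginning with $x(\alpha_s)$. An outgoing move after a prefix with product $x$ changes this order to the other one. It remains to check that lex does not depend on the presentation of the packet.

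Two presentations give an element $g$ that maps $\{\alpha_s,\alpha_t\}$ onto the simple roots of a braid edge. We must show that $g$ sends tail to tail, and we may assume that $g$ is elementary. If $L=\{u\}$, then $g$ fixes $\alpha_s$ and $\alpha_t$. Otherwise $L=\{s,t,u\}$ has type $A_3$, $B_3$, or $H_3$. Condition (O1) excludes $B_3$, and (O2) excludes $H_3$. In type $A_3$, (O1) makes $L$ a directed path $r_1\to r_2\to r_3$. Then $g$ sends $(\alpha_{r_1},\alpha_{r_2})$ to $(\alpha_{r_2},\alpha_{r_3})$ or vice versa.
\end{proof}

We next describe how two braid factors can interact.

\begin{lemma}\label{lem:factor}
Let $F=(f_1<\dots<f_m)$ be a braid factor, and let $z\notin F$. If $z$ is above an element of $F$, then $z>f_{m-1}$. If $z$ is below an element of $F$, then $z<f_2$.
\end{lemma}

\begin{proof}
Let $i$ be maximal with $f_i<z$, and suppose $i\le m-2$. Choose $z'\le z$ covering $f_i$, so $z'\notin F$. The letter of $z'$ equals or fails to commute with the common letter of $f_i$ and $f_{i+2}$. Hence $z'$ is comparable to $f_{i+2}$, and convexity gives $z'>f_{i+2}$. This contradicts the choice of $i$. The second statement is dual.
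\end{proof}

\begin{lemma}\label{lem:path}
Let $\{s,t\}$ be an odd edge, and suppose that a third generator commutes with $s$ but not with $t$. Then the Coxeter diagram has an induced path $r_1=s,\ r_2=t,\ r_3,\dots,r_k$ of type $A_k$ such that every generator outside the path that commutes with $s$ commutes with all of the $r_i$.
\end{lemma}

\begin{proof}
By (O2), there is an induced path of type $A_3$ starting with $s,t$. Extend it to a maximal induced path of type $A$ starting with $s,t$. Suppose $v$ lies outside it and commutes with $r_1$, and let $i$ be the least index for which $v$ does not commute with $r_i$. Condition (O2) for the edge $\{r_{i-1},r_i\}$ gives $m(r_i,v)=3$. By (O1), at most two odd edges meet at $r_i$, so $i=k$. Then $v$ extends the path, a contradiction.
\end{proof}

\begin{lemma}\label{lem:confluent}
If a class has edges directed to $C_1$ and to $C_2$, then some class can be reached by directed paths from both $C_1$ and $C_2$.
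\end{lemma}

\begin{proof}
Let $F=(f_1,\dots,f_m)$ and $F'=(f'_1,\dots,f'_{m'})$ be distinct outgoing braid factors of the heap.

\emph{Case 1: $F$ and $F'$ are disjoint.} If an element of $F$ is below an element of $F'$, two applications of Lemma~\ref{lem:factor} give $f_{m-1}<f'_2$. If the reverse also occurred, we would have
\[
f_2\le f_{m-1}<f'_2\le f'_{m'-1}<f_2 .
\]
So we may assume that no element of $F'$ is below an element of $F$. List the order ideal generated by $F$ with $F$ last, and then list the rest of the heap with $F'$ consecutive. In this word the two moves apply to disjoint factors, so they commute.

\emph{Case 2: $F$ and $F'$ meet and use different edges $\{s,t\}$ and $\{s,u\}$.} Let $f_i=f'_j$ be a common element, necessarily with letter $s$. If $j<m'$, then $f'_{j+1}\notin F$ covers $f_i$, so Lemma~\ref{lem:factor} gives $i\ge m-1$. Dually, $j>1$ implies $i\le2$. The same implications hold with the two factors exchanged. Hence either the common element is last in one factor and first in the other, or $F$ and $F'$ spell $tst$ and $usu$ and share their middle element. In both situations (O1) says that exactly one factor is outgoing. So this case does not occur.

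\emph{Case 3: $F$ and $F'$ meet and use the same edge $\{s,t\}$.} The elements with letter $s$ or $t$ form a chain, in which $F$ and $F'$ are overlapping intervals. Say $f_1<f'_1$. Their union alternates and has more than $m$ elements, so it is not convex, as the word is reduced. Let $Y\ne\emptyset$ be the set of elements outside $F\cup F'$ that lie between $f_1$ and $f'_m$. By Lemma~\ref{lem:factor}, every $z\in Y$ satisfies $f_{m-1}<z<f'_2$. Convexity of $F$ then forces $f'_2>f_m$, so $f_m=f'_1$. Let $s$ be the letter of this element. Since both factors are outgoing, they start with the same letter. Hence $m$ is odd and $s\to t$.

By convexity of $F$ and $F'$, no element of $Y$ is comparable to $f_m$. So the letters of $Y$ differ from $s$ and commute with $s$. Each element of $Y$ is joined to $f_{m-1}$, whose letter is $t$, by a saturated chain through $Y$. Lemma~\ref{lem:path} now applies. It shows that $m=3$, that all letters of $Y$ lie in $\{r_3,\dots,r_k\}$, and that $r_3$ occurs. By (O1), the path is directed as $r_1\to r_2\to\dots\to r_k$. Write $i$ for $r_i$. Since $F\cup F'\cup Y$ is convex, some word in the class has a factor $121\,y\,21$, with $y$ a word in the letters $3,\dots,k$ that contains $3$. The two moves change this factor to $212\,y\,21$ and to $12\,y\,212$.

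We claim that a reduced word in the letters $i,\dots,k$ with no outgoing braid factor contains $i$ at most once. This follows by downward induction on $i$. The part between two successive occurrences of $i$ would contain $i+1$ at most once. No occurrence would make the word nonreduced, and one occurrence would give an outgoing factor $i\,(i+1)\,i$.

By Lemma~\ref{lem:lex}, outgoing moves transform $y$ into a word with no outgoing braid factor. Braid moves preserve the set of letters used, so this word is $y_1\,3\,y_2$, where $y_1$ and $y_2$ use only letters greater than $3$. These commute with $1$ and $2$. The two factors have therefore become $y_1\,212321\,y_2$ and $y_1\,123212\,y_2$. Finally,
\begin{align*}
212321&\to213231\sim231213\to232123\to323123,\\
123212&\to132312\sim312132\to321232\to321323\sim323123 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
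Clearly (a) implies (b), and Lemma~\ref{lem:necessary} shows that (b) implies (c). Assume (c). The graph $\cG(w)$ is finite and connected. It is acyclic by Lemma~\ref{lem:lex} and locally confluent by Lemma~\ref{lem:confluent}. By Newman's lemma \cite{N}, it has exactly one sink. Reversing all arrows preserves (O1) and (O2), so it also has exactly one source. This proves (a). By Lemma~\ref{lem:lex}, the direction of $\cG(w)$ is of the kind in Definition~\ref{def:bounded}. Thus $w$ is bounded, and Lemma~\ref{lem:ranked} gives the last sentence of the theorem.
\end{proof}

The conditions can be unwound into a list. Below, components are taken in the graph on $S$ formed by the braid edges.

\begin{corollary}\label{cor:list}
A Coxeter system has an orientation as in Theorem~\ref{thm:oriented} if and only if each component $K$ is one of the following:
\begin{enumerate}[label=(\alph*)]
\item a bipartite graph with only even edges, possibly a single vertex;
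\item a path or cycle of odd edges in which $m(s,t)=\infty$ for all nonadjacent $s,t\in K$;
\item a diagram of type $A_n$ or $\wt A_n$ with $n\geq3$; or
\item a $4$-cycle with all labels $3$ whose diagonals have $m=2$ and $m=\infty$;
\end{enumerate}
and, in cases (b)--(d), each generator outside $K$ commutes with all or with none of $K$.
\end{corollary}

\begin{proof}
Condition (O1) can be met exactly when each component is as in (a) or is a path or cycle of odd edges. Assume (O2), and let $K$ be such a path or cycle. If $u\notin K$ commutes with one vertex of $K$, then (O2) propagates this along $K$. If no two vertices of $K$ commute, we are in case (b).

Otherwise, walk along $K$ from one vertex of a commuting pair toward the other. Then (O2) produces consecutive vertices $s,t,u$ of type $A_3$. Let $v$ be the vertex after $u$, if there is one. Applying (O2) to $\{u,v\}$ and $s$ shows that $m(u,v)=m(v,s)=3$ or $m(s,v)=2$. The first alternative makes $K$ a $4$-cycle, which is $\wt A_3$ or case (d). In the second, (O2) for $\{s,t\}$ gives $m(t,v)=2$, since $t$ already has two neighbors. Then (O2) for $\{t,u\}$ gives $m(u,v)=3$.

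Repeating this in both directions, every three consecutive vertices have type $A_3$. Propagating by (O2) once more, all nonadjacent pairs commute, which is case (c). Conversely, each listed system satisfies (O2) by inspection.
\end{proof}

The sinks also give normal forms among all words, as in Elias's extension of the type $A$ theory to nonreduced words \cite{E22}.

\begin{corollary}\label{cor:normal}
Assume (O1) and (O2). Each element of $W$ is represented by exactly one commutation class of words, not assumed reduced, in which no word contains a factor $ss$ or an outgoing braid word.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:oriented}, it suffices to show that such a class is reduced. If not, take a minimal nonreduced factor $syt$ of one of its words. Then $sy$ and $yt$ are reduced words for the same element. Both lie in its sink, so $sy\sim yt$. Comparing letters gives $s=t$. Since $sy$ is reduced, no word equivalent to $y$ begins with $s$. So $ys\sim sy$ forces $s$ to commute with every letter of $y$. Then $sys\sim ssy$, a contradiction.
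\end{proof}

\section{Higher Bruhat orders in finite and affine types}\label{sec:bounded}

In this section, $W$ is finite or affine and acts on Euclidean space as a reflection group. An ordered pair of chambers $(A,B)$ has a relative position $w\in W$, and the minimal galleries from $A$ to $B$ are the reduced words for $w$. The inversions of $w$ correspond to the mirrors separating $A$ from $B$. Packets correspond to the codimension two intersections of mirrors that lie on at least three mirrors, which we call \emph{axes}.

Let $K(A,B)$ be the intersection of the open half-spaces that contain both $A$ and $B$ and are bounded by a mirror. This is an open convex set. The chambers inside it are exactly those on some minimal gallery from $A$ to $B$. Our obstruction is visible inside a single mirror.

\begin{lemma}\label{lem:caps}
Let $H$ be a mirror separating $A$ from $B$, and let $K=K(A,B)$. Let $X_1,X_2,X_3\subset H$ be axes that meet $K$, and let $H_i$ be an open half of $H$ bounded by $X_i$. If the three \emph{caps} $K\cap H_i$ are pairwise disjoint, then the relative position $w$ of $(A,B)$ is not bounded.
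\end{lemma}

\begin{proof}
Since $X_i$ meets $K$, every mirror through $X_i$ separates $A$ from $B$. So $X_i$ gives a packet of $w$. Project along $X_i$ to a plane. There $A$ and $B$ lie in opposite sectors, and a minimal gallery turns around the origin either clockwise or counterclockwise. The two directions give the two angular orders, and they cross $H$ on opposite sides of $X_i$.

The packet is free. Indeed, choose a point of $X_i\cap K$ lying on no further mirror. All chambers around this point are in $K$. Let $C$ and $C'$ be the ones in the sectors of $A$ and $B$. Go minimally from $A$ to $C$, then in either direction around $X_i$ to $C'$, and then minimally to $B$. This gallery crosses no mirror twice.

Suppose $w$ is bounded. Take galleries representing the source and the sink, and choose points $p,q\in K\cap H$ inside the panels where they cross $H$. By Lemma~\ref{lem:ranked}, $p$ and $q$ lie on opposite sides of each $X_i$. So each of three disjoint caps contains one of two points, which is impossible.
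\end{proof}

\begin{lemma}\label{lem:finite}
The groups of types $D_4$, $B_4$, $F_4$, and $H_4$ have elements that are not bounded.
\end{lemma}

\begin{proof}
Use coordinates $(y_0,y_1,y_2,y_3)$ in which the mirrors of $D_4$ are
\[
y_i=0\quad(0\le i\le3),\qquad y_0\pm y_1\pm y_2\pm y_3=0 .
\]
We obtain $B_4$ by adding $y_0=\pm y_1$ and $y_2=\pm y_3$, and $F_4$ by adding all $y_i=\pm y_j$. We obtain $H_4$ from $D_4$ by adding the mirrors whose normals are the even permutations of $(0,\pm1,\pm\varphi,\pm\varphi^{-1})$, where $\varphi$ is the golden ratio.

Let $H=\{y_0=0\}$, and let $O\subset H$ be the open octant $y_1,y_2,y_3>0$. For $\{i,j,k\}=\{1,2,3\}$, set
\[
X_i=\{y\in H: y_i=y_j+y_k\},\qquad H_i=\{y\in H:y_i>y_j+y_k\}.
\]
Each $X_i$ lies on $H$ and on $y_0=\pm(y_i-y_j-y_k)$, so it is an axis. The sets $O\cap H_i$ are pairwise disjoint.

Given $p,q\in O$ on no mirror perpendicular to $H$, let $A$ and $B$ be the chambers containing $(1,\varepsilon p)$ and $(-1,\varepsilon q)$ for small $\varepsilon>0$. Every mirror not perpendicular to $H$ separates $A$ from $B$. A perpendicular mirror does so exactly when it separates $p$ from $q$. In particular, $\Pi=K(A,B)\cap H$ is a convex subset of $O$. If $\Pi$ meets all three $H_i$, then it meets all three $X_i$ by convexity, and Lemma~\ref{lem:caps} applies.

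In types $D_4$, $B_4$, and $F_4$, take $p=(1,2,3)$ and $q=(3,2,1)$. A perpendicular mirror that meets $O$ has the form $y_i=y_j$, and it separates $p$ from $q$. So $\Pi=O$.

In type $H_4$, take $p=(1,\delta,\delta)$ and $q=(\delta,1,1)$ with $\delta>0$ small. The only perpendicular mirror through $(0,1,1)\in H$ is $y_1=0$. Hence no perpendicular mirror separates $q$ from $(\delta,1+2\delta,1)\in H_2$ or from $(\delta,1,1+2\delta)\in H_3$. Both points lie in $\Pi$, as does $p\in H_1$.
\end{proof}

\begin{lemma}\label{lem:affine}
The groups of types $\wt B_3$ and $\wt C_3$ have elements that are not bounded.
\end{lemma}

\begin{proof}
The mirrors in $\R^3$ are given by $x_i\pm x_j\in\Z$, together with $x_i\in\Z$ in type $\wt B_3$ or $x_i\in\frac12\Z$ in type $\wt C_3$. Use the coordinates $x=(x_1+x_2)/2$, $y=x_1-x_2$, and $z=x_3$. Let $H=\{y=0\}$, and let $R\subset H$ be the rectangle $|x|<\frac12$, $0<z<1$. For large generic $L$, let $A$ and $B$ be the chambers containing
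\[
(x,y,z)=(-\tfrac14,L,\tfrac14)\qquad\text{and}\qquad(x,y,z)=(\tfrac14,-L,\tfrac34).
\]
The midpoint of these two points lies in $R$. The four sides of $R$ lie on perpendicular mirrors that do not separate $A$ from $B$.

Every mirror meeting $R$ does separate $A$ from $B$. For the finitely many that are not perpendicular to $H$, this holds because $L$ is large. The only possible perpendicular ones are $x=0$ and $z=\frac12$. Hence $K(A,B)\cap H=R$.

The lines $z=x$, $z=-x$, and $z=1-x$ in $H$ are axes; for example, the first lies on $x_1=x_2$, $x_1=x_3$, and $x_2=x_3$. Each meets $R$. The caps $z<x$, $z<-x$, and $z>1-x$ are disjoint corners of $R$, so Lemma~\ref{lem:caps} applies.
\end{proof}

With three generators, the chambers triangulate a sphere or a plane, and we can use planarity. Let $D$ be a plane acyclic directed graph with one source and one sink, both on the outer face. Each bounded face then has a directed left side and a directed right side. Moreover, the relation on bounded faces of being adjacent from the left across an edge has no cycles \cite{TT}.

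Suppose a path from the source to the sink has some bounded face to its left. Choose such a face that is maximal for this relation. Its right side lies on the path, and can be replaced by its left side. Repeating this \emph{sweeps} the path to the leftmost path, crossing each face at most once. The same holds to the right, and sweeping from one extreme path to the other crosses every bounded face.

\begin{lemma}\label{lem:rank3}
If $W$ is irreducible, finite or affine, and $|S|\le3$, then every element of $W$ is bounded.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:oriented} covers $|S|\le2$ and type $A_3$. Let $|S|=3$, and let $(A,B)$ have relative position $w$.

Suppose first that $w$ is not a longest element. The closure of $K(A,B)$ is a convex polygon, contained in a hemisphere if $W$ is finite. Let $D$ be the adjacency graph of its chambers, directed away from $A$. Both $A$ and $B$ have a side on the boundary of the polygon, since otherwise every generator would be a descent of $w$. The bounded faces of $D$ surround the interior vertices of the polygon, and moving a path across one is a commutation or a braid move.

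No two interior vertices are antipodal, so distinct faces reverse distinct packets. Let lex be the order given by the leftmost path. Sweeping to the left then uses only moves from antilex to lex, and sweeping to the right uses only moves from lex to antilex. So the two extreme paths give the only source and the only sink.

It remains to treat the longest element in types $B_3$ and $H_3$. Let $J$ be the edge with label $m=4$ or $m=5$, let $P$ be its packet, and let $p$ be the corresponding vertex of $A$ on the sphere. Every other axis lies on exactly one of the $m$ mirrors through $p$. In type $B_3$, this is seen directly from the roots. In type $H_3$, there are $15$ conjugate mirrors, six axes of order five, and ten axes of order three. So each mirror contains two axes of each kind, and the five mirrors through $p$ account for all of the other axes.

These $m$ mirrors cut the sphere into $2m$ lunes, with $A$ and $B=-A$ in opposite lunes. Depending on its order on $P$, a minimal gallery stays in one of two discs $U^+$ and $U^-$, each a union of $m+1$ consecutive lunes. In either disc, $A$ and $B$ have a side on the boundary, and every chamber lies on a minimal gallery from $A$ to $B$ within the disc. So sweeping applies. The interior of each disc contains one half of each mirror through $p$. It therefore contains exactly one vertex for each packet other than $P$.

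One extreme path in $U^\pm$ first circles $p$, and so begins with a braid word for $J$. The other ends by circling $-p$. The remaining part of each extreme path crosses no mirror through $p$. It admits no braid move, because every packet meets $P$. Hence the two extreme classes that circle $p$ differ by a single move on $P$, and so do the two that circle $-p$.

Let lex be the order given by the extreme path in $U^+$ that circles $p$. Sweeping, followed if necessary by the move on $P$, takes every class down to the class of this path. In the same way, every class goes up to the class of the extreme path in $U^-$ that circles $-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The reduced words and packets of an element of a standard parabolic subgroup do not depend on the ambient group. So (b) follows from Lemmas~\ref{lem:finite} and \ref{lem:affine}.

For (a), Theorem~\ref{thm:oriented} handles types $A_n$ and $\wt A_n$, and Lemma~\ref{lem:rank3} handles $|S|\le3$. Every other irreducible finite or affine diagram contains one of the six diagrams in (b). Indeed, $B_n$ and $\wt C_n$ contain $B_4$ when $n\ge4$. Types $D$, $E$, $\wt D$, and $\wt E$ contain $D_4$, as does $\wt B_n$ when $n\ge4$. Type $\wt F_4$ contains $F_4$, and the remaining diagrams are themselves on the list.

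For (c), let $(A',B')$ be the pair of $B_4$ chambers from Lemma~\ref{lem:finite}, and let $w'$ be their relative position. We first note that $O\subseteq A'+B'$. Any point of $O$ is a sum $v+v'$ of points of $O$ with $v_2<v_3$ and $v'_2>v'_3$. For large $\lambda$, we then have $(\lambda,v)\in A'$ and $(-\lambda,v')\in B'$.

Now let $W$ act on $\R^n$ by signed permutations. Let $A$ and $B$ be the chambers of type $B_n$ containing $a=(1,\dots,n)$ and $b=wa$. Let $\pi$ be the projection to some four coordinates, and suppose that the signed pattern of $b$ in these coordinates is the one for $w'$. After a symmetry of $\R^4$, we have $\pi(A)=A'$ and $\pi(B)=B'$. In type $D_n$, use the chambers containing $A$ and $B$.

In either type, the convex cone $K$ of this pair of chambers contains $A+B$, so $\pi(K)\supseteq O$. The twelve mirrors of $D_4$ listed in Lemma~\ref{lem:finite} pull back to mirrors of $W$. Those with equations $y_1=0$, $y_2=0$, and $y_3=0$ do not separate $A$ from $B$, so $\pi(K)\cap H=O$. Lemma~\ref{lem:caps} therefore applies to the preimages of $H$, $X_i$, and $H_i$, and $w$ is not bounded.

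For uniformly random $w\in B_n$, the signed patterns in $\lfloor n/4\rfloor$ disjoint sets of four coordinates are independent, and each is uniform among $384$ possibilities. So $w$ avoids the pattern of $w'$ in all of these sets with probability $(383/384)^{\lfloor n/4\rfloor}$. Restricting to the index two subgroup $D_n$ at most doubles this probability.
\end{proof}

For indefinite Coxeter systems, Theorem~\ref{thm:oriented} gives a sufficient condition for all elements to be bounded, and Theorem~\ref{thm:bounded}(b) gives a necessary one. We have not closed the gap between them.

\begin{problem}\label{prob:open}
Characterize, in terms of the Coxeter diagram, the Coxeter systems that are neither finite nor affine and in which every element is bounded.
\end{problem}

\end{document}
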